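\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}
\title[Entanglement entropy with energy conservation]
{Scalar field entanglement entropy for a Schwarzschild black hole with energy conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In the Schmidt decomposition model of black hole entanglement entropy, the dimension $N$ of the Hilbert space behind the horizon has been a free parameter. We replace it by the condition that the total radiated energy does not exceed the black hole mass $M$. The entropy of the resulting correlated state is found in closed form for all (sub)Planck masses, and its optimal upper bound is found for all masses. The effective value of $N$ tends to $3.517$ as $M\to0$ and grows exponentially with the horizon area for large $M$. We also obtain a sharp bound valid for every state of the radiation and any number of field components, together with its logarithmic correction.
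\end{abstract}

\section{Introduction}
A Schwarzschild black hole (BH) of mass $M$ has the entropy $S_{\rm BH}=4\pi M^2$ in Planck units \cite{bek73,haw75}. Quantum gravity has to explain which degrees of freedom carry this entropy and what happens to them during evaporation.

Microstates have been counted in string theory \cite{sv96} and in loop quantum gravity \cite{abck98}. Another line of work attributes the entropy to fields entangled across the horizon \cite{bkls86,sre93}, or to the atmosphere outside a brick wall \cite{hoo85}; see \cite{sol11} for a review.

Belokolos and Teslyk \cite{bt09} proposed a simple model of the entanglement type. They wrote each mode of a scalar field in the Schmidt basis and added the entropies of the modes. Teslyk and Teslyk \cite{tt13} treated $M\leq1$ by keeping only $N$ levels in each mode. They obtained an approximate series for the entropy and the estimate $S/S_{\rm BH}\leq1.462\cdot10^{-3}$. They found no area law, assumed $N\gg1$, and left the determination of $N$ open.

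The fixed-$N$ integrals were later evaluated analytically in related models \cite{tt22,tt23}. In \cite{tt23} spin was included, and the ratio $S/S_{\rm BH}$ was found to reach $19\%$ for a large BH. These papers point out that $N$ should be limited by energy conservation, but they keep it as a parameter. The correlations between modes that conservation laws create are posed as an open problem in \cite{tt23}.

Energy constraints are familiar in other settings. Bekenstein \cite{bek94} used one to argue that entanglement entropy is operationally finite, and Mukohyama \cite{muk99} maximized entanglement at fixed energy. They also underlie the capacity bounds for bosonic channels \cite{pen83,bs90}. Back-reaction has been described by tunneling \cite{pw00,zcyz09} and by few-mode models with a depleted source \cite{nb10}.

In this paper we impose energy conservation on all the modes jointly and solve the resulting model. It contains no parameter $N$. For one scalar field the results are as follows.
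\begin{itemize}
\item For every $M\leq1$ and every field mass the entropy is given exactly by \eref{exact}.
\item For every $M$ it is less than $c_HS_{\rm BH}$, where $c_H\approx1.40724\cdot10^{-3}$ is optimal. A massless field approaches this area law with an exponentially small error, whose order is given by \eref{deficit}.
\item The value of $N$ that reproduces this entropy is determined in both limits of $M$, see \eref{Neff}.
\item No state with energy at most $M$ has entropy above $c_*S_{\rm BH}$, where $0.145<c_*<0.158$. The maximum is $c_*S_{\rm BH}-\frac12\ln S_{\rm BH}+\mathcal{O}(1)$ for large $M$, and it is given exactly by \eref{Smax small} for $M\leq1$.
\end{itemize}
The bounds extend to any number of field components. The same method shows that the finite fractions of $S_{\rm BH}$ found in \cite{tt23} cannot be carried by radiation of energy at most $M$.

\Sref{concepts} introduces the states and \sref{model} the spectrum of modes. The entropies are calculated in \sref{estimation}. \Sref{discussion} gives the conclusions and the limits of their validity.

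\section{Basic concepts}\label{concepts}
We use Planck units and write
\begin{eqnarray*}
\beta=8\pi M,\qquad X=\beta M=2S_{\rm BH}.
\end{eqnarray*}
Consider field modes with frequencies $\omega_i>0$. A pattern of occupation numbers $\mathbf{n}=(n_i)$ has the energy $E=\sum_in_i\omega_i$. To a set $B$ of patterns we assign the pure state
\begin{eqnarray}\label{state}
|\Phi_B\rangle=Z_B^{-1/2}\sum_{\mathbf{n}\in B}e^{-\beta E/2}|\mathbf{n}\rangle_{\rm in}|\mathbf{n}\rangle_{\rm out},\qquad Z_B=\sum_{\mathbf{n}\in B}e^{-\beta E}.
\end{eqnarray}
This is a Schmidt decomposition, so its entanglement entropy is
\begin{eqnarray}\label{SB}
S_B=\ln Z_B+\beta\langle E\rangle_B.
\end{eqnarray}

If $B$ contains all patterns, \eref{state} is the usual state of Hawking pairs \cite{haw75,u76}. The choice made in \cite{tt13} is $n_i<N$ for every $i$. The state then factorizes, and a mode with $x=\beta\omega$ contributes \cite{tt13,tt22}
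\begin{eqnarray}\label{sigma}
\sigma(N,x)=h(x)-h(Nx),\qquad h(x)=\frac{x}{e^x-1}-\ln\left(1-e^{-x}\right).
\end{eqnarray}
The function $h$ is decreasing, and $h(x)=1-\ln x+\mathcal{O}(x^2)$ for small $x$. We shall need its integral
\begin{eqnarray}\label{G}
G(x)=\int_x^\infty h(t)\,{\rm d}t=2\,{\rm Li}_2\left(e^{-x}\right)-x\ln\left(1-e^{-x}\right),\qquad G(0)=\frac{\pi^2}{3}.
\end{eqnarray}

A cutoff on each mode separately allows patterns with $E>M$, which the BH cannot emit. We therefore take
\begin{eqnarray*}
B_M=\{\mathbf{n}:\ E\leq M\}.
\end{eqnarray*}
The state $|\Phi_{B_M}\rangle$ is the normalized projection of the Hawking state on the allowed energies. In general it does not factorize over the modes. The number $D$ of patterns in $B_M$ is the dimension of the Hilbert space that it occupies behind the horizon.

Three elementary facts will be used. First, let $B\supset B_M$, and let $P$ be the probability of $E>M$ in the state $|\Phi_B\rangle$. Since $Z_{B_M}=(1-P)Z_B$, equation \eref{SB} gives
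\begin{eqnarray}\label{compare}
S_B-S_{B_M}=-\ln(1-P)+\frac{\beta}{1-P}\left\langle\left(E-\langle E\rangle_B\right)\mathbf{1}_{E>M}\right\rangle_B\geq0.
\end{eqnarray}
The last average is non-negative because it is the covariance of two non-decreasing functions of $E$. The inequality is strict if $P>0$.

Second, suppose that $D$ probabilities are proportional to $e^{-K}$, where the values of $K$ lie in an interval of length $R$. Their entropy obeys
\begin{eqnarray}\label{flat}
\ln D-R^2/8\leq S\leq\ln D.
\end{eqnarray}
Indeed, for the weights $e^{-tK}$ one has ${\rm d}S/{\rm d}t=-t\,{\rm Var}\,K\geq-tR^2/4$, and we integrate over $0\leq t\leq1$.

Third, positivity of the relative entropy with respect to a thermal state gives
\begin{eqnarray}\label{gibbs}
S(\rho)\leq b\,\Tr(\rho E)-\sum_i\ln\left(1-e^{-b\omega_i}\right)
\end{eqnarray}
for any state $\rho$ of the radiation and any $b>0$.

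\section{Model construction}\label{model}
We keep the mode counting of \cite{bt09,tt13}. A quantum of rest mass $m$ and angular momentum $l$ is admitted if $l(l+1)\leq4M^2(\omega^2-m^2)$. Each partial wave has $\lambda$ modes per unit frequency, where $(2\pi)^3\lambda$ is the volume of a ball of radius $2M$. For a field with $q$ components the density of modes is thus
\begin{eqnarray}\label{nu}
{\rm d}\nu=q\lambda\sum_{l\geq0}(2l+1)\,\mathbf{1}_{\omega\geq\omega_{(l)}}\,{\rm d}\omega,\qquad
\lambda=\frac{4M^3}{3\pi^2},\\
\omega_{(l)}=\sqrt{m^2+\frac{a_l^2}{4M^2}},\qquad a_l=\sqrt{l(l+1)}.\nonumber
\end{eqnarray}
We sum over integer $l$, whereas \cite{tt13} interpolates the sum to a real upper limit. Apart from this, the entropy studied there is the case $q=1$ of
\begin{eqnarray}\label{SN}
\fl S(N,M,m)=\int_0^M\sigma(N,\beta\omega)\,{\rm d}\nu
=\frac{qS_{\rm BH}}{24\pi^4}\sum_{\omega_{(l)}\leq M}(2l+1)\left[G(x)-\frac{G(Nx)}{N}\right]_{x=X}^{x=\beta\omega_{(l)}}.
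\end{eqnarray}
Here we used $\lambda/\beta=S_{\rm BH}/(24\pi^4)$.

A density is enough for additive quantities, but a correlated state requires actual modes. We place them on a grid with the spacing fixed by \eref{nu}:
\begin{eqnarray}\label{grid}
\omega=\frac{k+\theta}{\lambda}\geq\omega_{(l)},\qquad k=0,1,2,\dots,
\end{eqnarray}
with multiplicity $q(2l+1)$ for each $l$. The density does not fix the offset $\theta$. We average over $0<\theta<1$ and denote the average by a bar. Then
\begin{eqnarray}\label{mean}
\overline{\sum_if(\omega_i)}=\int f\,{\rm d}\nu
\end{eqnarray}
holds exactly. In particular, the factorized states reproduce \eref{SN} without any error.

The quantities to be calculated are
\begin{eqnarray*}
S_E=\overline{S_{B_M}},\qquad S_{\max}=\overline{\ln D}.
\end{eqnarray*}
The first is the entropy of the energy-conserving Hawking state. The second is the largest entanglement entropy of any state whose outgoing energy never exceeds $M$; the maximally entangled state on $B_M$ attains it.

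To test the influence of back-reaction we also use the tunneling weights of \cite{pw00}. We replace $e^{-\beta E}$ in \eref{state} by
\begin{eqnarray}\label{PW}
\exp\left[4\pi(M-E)^2-4\pi M^2\right],\qquad E\leq M,
\end{eqnarray}
and denote the averaged entropy of this state by $S_{\rm br}$.

It is convenient to introduce $u_i=2M\omega_i$, $U=2ME$ and $Z(y)=\sum_{\mathbf{n}}e^{-yU}$, where the sum runs over all patterns. The Hawking temperature corresponds to $y=4\pi$, and the constraint reads $U\leq U_0=S_{\rm BH}/(2\pi)$. For $m=0$, equation \eref{mean} gives $\overline{\ln Z(y)}=S_{\rm BH}\,\psi(y)$ with
\begin{eqnarray}\label{psi}
\fl\psi(y)=-\frac{q}{6\pi^3}\int_0^\infty g(u)\ln\left(1-e^{-yu}\right){\rm d}u=\frac{q}{6\pi^3y}\sum_{l\geq0}(2l+1)\,{\rm Li}_2\left(e^{-ya_l}\right),
\end{eqnarray}
where $g(u)=\sum_{a_l\leq u}(2l+1)\leq(1+u)^2$. A non-zero $m$ only removes modes, so in that case $\overline{\ln Z(y)}\leq S_{\rm BH}\,\psi(y)$. The function $\psi$ is strictly convex, and $-\psi'$ decreases from $\infty$ to $0$.

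\section{Entropy estimation}\label{estimation}
\textit{Small BH.} Let $q=1$ and $0\leq m<M\leq1$. Since $1/\lambda>M$, only the grid frequency $\omega=\theta/\lambda$ can lie below $M$. Since $\omega_{(2)}\geq\sqrt6/(2M)>M$, only $l=0$ and $l=1$ can occur. The entropy vanishes unless $m\leq\omega\leq M$, and in this range there are two cases.

If $\omega<\omega_{(1)}$, there is a single mode. It holds at most $\lfloor M/\omega\rfloor$ quanta, so its entropy is $\sigma(\lfloor M/\omega\rfloor+1,\beta\omega)$.

If $\omega\geq\omega_{(1)}$, there are four modes of the same frequency. Now $\omega\geq1/(\sqrt2M)>M/2$, so together they hold at most one quantum. The entropy is $\eta_4(\beta\omega)$, where
\begin{eqnarray*}
\eta_d(x)=\ln\left(1+de^{-x}\right)+\frac{xd}{e^x+d},\\
G_d(x)=\int_x^\infty\eta_d(t)\,{\rm d}t=-2\,{\rm Li}_2\left(-de^{-x}\right)+x\ln\left(1+de^{-x}\right).
\end{eqnarray*}
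The formula of the first case would give $\sigma(2,\beta\omega)=\eta_1(\beta\omega)$ here.

We put $x_0=\beta m$ and $x_1=\beta\min\{\omega_{(1)},M\}$, and use ${\rm d}\theta=\lambda\,{\rm d}\omega$. This gives
\begin{eqnarray}\label{integral}
24\pi^4\frac{S_E}{S_{\rm BH}}=\int_{x_0}^X\sigma\left(\lfloor X/x\rfloor+1,x\right){\rm d}x+\int_{x_1}^X\left(\eta_4-\eta_1\right){\rm d}x.
\end{eqnarray}
On the interval $X/(n+1)<x\leq X/n$ the first integrand is $h(x)-h((n+1)x)$. Integrating over each such interval, we obtain
\begin{eqnarray}\label{exact}
\fl24\pi^4\frac{S_E}{S_{\rm BH}}=G(x_0)-G(X)-\sum_{1\leq n\leq M/m}\frac{G\left(\max\{X,(n+1)x_0\}\right)-G\left(X+X/n\right)}{n+1}\nonumber\\
+\Bigl[G_4(x)-G_1(x)\Bigr]_{x=X}^{x=x_1}.
\end{eqnarray}
This is the exact entropy of a small BH. The last term vanishes for $M^4\leq1/2$.

For $m=0$ the sum in \eref{exact} is infinite. Its $n$th term lies between $0$ and $Xh(X)/[n(n+1)]$, so it converges. Since $\eta_4\geq\eta_1$, we also get
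\begin{eqnarray}\label{lower}
\frac{S_E}{S_{\rm BH}}\geq\frac{1}{72\pi^2}\left[1-\frac{3}{\pi^2}\bigl(G(X)+Xh(X)\bigr)\right].
\end{eqnarray}
The subtracted term decreases with $X$. It is less than $0.031$ at $M=1/2$ and less than $3\cdot10^{-9}$ at $M=1$.

The same two cases give $D=\lfloor M/\omega\rfloor+1$ and $D=5$, respectively. Define
\begin{eqnarray*}
\fl\kappa=\int_0^1\ln\left(\lfloor1/t\rfloor+1\right){\rm d}t=\sum_{n\geq1}\frac{\ln(n+1)}{n(n+1)}=\sum_{n\geq1}\frac1n\ln\left(1+\frac1n\right)\approx1.2577.
\end{eqnarray*}
Then for $m=0$
\begin{eqnarray}\label{Smax small}
\frac{S_{\max}}{S_{\rm BH}}=\frac{1}{3\pi^3}\left[\kappa M^2+\max\left\{M^2-\frac{1}{\sqrt2},0\right\}\ln\frac52\right]<0.0165.
\end{eqnarray}
For $m>0$ the value can only be smaller.

Now apply \eref{flat} with $R=X$. For $m=0$ and $M^4\leq1/2$ it yields
\begin{eqnarray}\label{small}
\frac{S_E}{S_{\rm BH}}=\frac{M^2}{3\pi^3}\left(\kappa-\delta\right),\qquad0\leq\delta\leq8\pi^2M^4.
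\end{eqnarray}
The weights \eref{PW} have $R=S_{\rm BH}$, so \eref{small} holds for $S_{\rm br}$ as well. By contrast, \eref{SN} with $N=\infty$ has $2-\ln X$ in place of $\kappa$ as $M\to0$. This logarithm is therefore an effect of patterns with $E>M$.

\textit{Bounds for all masses.} Let $M$, $m$ and $q$ be arbitrary. In \eref{compare} we first take for $B$ the patterns with $n_i\leq M/\omega_i$, and average with \eref{mean}. We then use $\sigma\leq h$ and $\beta\omega_{(l)}\geq4\pi a_l$. The result is
\begin{eqnarray}\label{upper}
S_E\leq\int_0^M\sigma\left(\lfloor M/\omega\rfloor+1,\beta\omega\right){\rm d}\nu\leq S(\infty,M,m)<c_HS_{\rm BH},
\end{eqnarray}
where
\begin{eqnarray}\label{cH}
\fl c_H=\frac{q}{24\pi^4}\sum_{l\geq0}(2l+1)\,G(4\pi a_l)\approx\frac{q}{72\pi^2}\left(1+3.45\cdot10^{-7}\right)\approx1.40724\cdot10^{-3}\,q.
\end{eqnarray}
Together with \eref{lower}, this shows that a massless scalar obeys an area law to within $3.1\%$ throughout $1/2\leq M\leq1$. At $M=1$ it attains the bound with a relative error below $4\cdot10^{-7}$.

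Next consider any state whose mean outgoing energy is at most $M$. Equation \eref{gibbs} with $b=2My$ gives, after averaging,
\begin{eqnarray}\label{cstar}
\overline{S}\leq c_*S_{\rm BH},\qquad c_*=\min_{y>0}\left[\frac{y}{2\pi}+\psi(y)\right].
\end{eqnarray}
The minimum is reached at the unique point $y_*$ with $-\psi'(y_*)=1/(2\pi)$. Fermionic components obey the same bound, because their patterns form a subset of the bosonic ones.

To estimate $c_*$, note that $f(t)={\rm Li}_2(e^{-y\sqrt t})$ is convex and $\int_0^\infty f\,{\rm d}t=\pi^4/(45y^2)$. The sum $\sum_l(2l+1)f(l(l+1))$ is exactly the trapezoidal rule with the nodes $l(l+1)$, so it is at least this integral. Its terms with $l\geq1$ form the midpoint rule on the intervals $[l^2-\frac12,(l+1)^2-\frac12]$, so they add up to at most the integral. The term $l=0$ equals $\pi^2/6$. Hence
\begin{eqnarray}\label{psi bounds}
\max\left\{\frac{\pi}{270y^3},\frac{1}{36\pi y}\right\}\leq\frac{\psi(y)}{q}\leq\frac{\pi}{270y^3}+\frac{1}{36\pi y}.
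\end{eqnarray}
For $q=1$ the first lower bound gives $c_*\geq\frac{2}{3\pi}(\pi^2/45)^{1/4}$, and we evaluate the upper bound at $y=0.7$. Thus
\begin{eqnarray}\label{cstar num}
0.145<c_*<0.158\qquad(q=1).
\end{eqnarray}
The upper bound at $y=3.4$ gives $c_*<1$ for $q\leq158$. The second lower bound gives $c_*\geq\sqrt{q/18}/\pi$, which exceeds $1$ for $q\geq178$.

The same argument applies to the model of \cite{tt23}. That model has no factor $\lambda$, and its density of modes is at most $q(1+2M\omega)^2{\rm d}\omega$ with $q=2s+1$ for spin $s$. From \eref{gibbs},
\begin{eqnarray}\label{spin}
\overline{S}\leq bM+q\left[\frac{\zeta(2)}{b}+\frac{4M\zeta(3)}{b^2}+\frac{8M^2\zeta(4)}{b^3}\right],
\end{eqnarray}
where $\zeta$ is the Riemann function. The choice $b=M^{1/4}$ gives $\overline{S}/S_{\rm BH}=\mathcal{O}(M^{-3/4})$. The limit $\ln(2s+1)/(3\pi)$, obtained in \cite{tt23} for massless quanta, is thus replaced by zero once the energy is restricted to $M$.

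\textit{Large BH.} We now show that \eref{upper} and \eref{cstar} are sharp. Let $m=0$, fix $q$ and let $M\to\infty$. We write $A\asymp A'$ if $A/A'$ stays between two positive constants. The estimates below are uniform in $\theta$, and in $y$ on compact subsets of $(0,\infty)$.

The number of grid points $u$ in any interval differs by at most one from its length multiplied by $\lambda/(2M)=S_{\rm BH}/(6\pi^3)$. Let $\varphi$ be smooth on $[0,\infty)$, and let $\varphi$ and $\varphi'$ decay exponentially. Integration by parts in each partial wave gives
\begin{eqnarray}\label{sampling}
\left|\sum_i\varphi(u_i)-\frac{qS_{\rm BH}}{6\pi^3}\int_0^\infty g\varphi\,{\rm d}u\right|\leq q\int_0^\infty g|\varphi'|\,{\rm d}u=\mathcal{O}(1).
\end{eqnarray}

Denote by $\langle\cdot\rangle_y$ the average with the weights $e^{-yU}/Z(y)$. The terms $u_in_i$ of $U$ are then independent. Their means are $u_i/(e^{yu_i}-1)$ and their variances are $u_i^2e^{yu_i}/(e^{yu_i}-1)^2$. Their third absolute central moments are at most
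\begin{eqnarray*}
8u_i^3\langle n_i^3\rangle_y\leq\frac{48u_i^3e^{-yu_i}}{(1-e^{-yu_i})^3}\leq48y^{-3}(1+yu_i)^3e^{-yu_i}.
\end{eqnarray*}
Equation \eref{sampling} applies to all three functions. Hence the sum $w$ of the third moments is $\mathcal{O}(S_{\rm BH})$, and
\begin{eqnarray}\label{moments}
\langle U\rangle_y=-S_{\rm BH}\psi'(y)+\mathcal{O}(1),\qquad v={\rm Var}_yU=S_{\rm BH}\psi''(y)+\mathcal{O}(1).
\end{eqnarray}
Integrating the first relation over $y$, we get
\begin{eqnarray}\label{ratio}
\ln\frac{Z(y_1)}{Z(y_2)}=S_{\rm BH}\left[\psi(y_1)-\psi(y_2)\right]+\mathcal{O}(1).
\end{eqnarray}

The next step is a standard device of large deviation theory \cite{br60,ppv10}. By the Berry--Esseen theorem \cite{fel71}, the distribution function of a sum of independent variables differs by at most $6w/v^{3/2}$ from the normal one with the same mean and variance. The theorem extends to our convergent series by passing to the limit, and the error is $\mathcal{O}(S_{\rm BH}^{-1/2})$.

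At $y=y_*$ the variable $W=U-U_0$ has mean $\mathcal{O}(1)$ and variance $v\asymp S_{\rm BH}$. Every interval of unit length therefore has probability $\mathcal{O}(S_{\rm BH}^{-1/2})$. For fixed $K$ and large $M$, each of the intervals $(-K,0]$ and $(0,K]$ has probability at least $(C_1K-C_2)S_{\rm BH}^{-1/2}$, with $C_1,C_2>0$ independent of $K$. We sum over unit intervals for an upper bound and choose $K>C_2/C_1$ for a lower bound. For every fixed $\gamma>0$ this gives
\begin{eqnarray}\label{window}
\left\langle e^{-\gamma|W|}\mathbf{1}_{W\leq0}\right\rangle_{y_*}\asymp\left\langle e^{-\gamma|W|}\mathbf{1}_{W>0}\right\rangle_{y_*}\asymp S_{\rm BH}^{-1/2}.
\end{eqnarray}

The number of allowed patterns is
\begin{eqnarray*}
D=Z(y_*)\,e^{y_*U_0}\left\langle e^{-y_*|W|}\mathbf{1}_{W\leq0}\right\rangle_{y_*}.
\end{eqnarray*}
We take the logarithm, use \eref{window} and average over $\theta$:
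\begin{eqnarray}\label{Smax large}
S_{\max}=c_*S_{\rm BH}-\frac12\ln S_{\rm BH}+\mathcal{O}(1).
\end{eqnarray}
So the constant in \eref{cstar} is optimal for every $q$.

For the Hawking state we assume $\gamma=4\pi-y_*>0$. This holds whenever $c_*<2$, and in particular for $q\leq158$. Put
\begin{eqnarray*}
I=2+\psi(4\pi)-c_*.
\end{eqnarray*}
Then $I>0$, because the minimum in \eref{cstar} is not reached at $y=4\pi$. By \eref{ratio}, the change of weights from $y_*$ to $4\pi$ has the form
\begin{eqnarray*}
\langle F\rangle_{4\pi}=Q\left\langle Fe^{-\gamma W}\right\rangle_{y_*},\qquad Q=\frac{Z(y_*)}{Z(4\pi)}e^{-\gamma U_0}\asymp e^{-IS_{\rm BH}}.
\end{eqnarray*}
With \eref{window} we find
\begin{eqnarray*}
P=\langle\mathbf{1}_{W>0}\rangle_{4\pi}\asymp S_{\rm BH}^{-1/2}e^{-IS_{\rm BH}},\qquad0\leq\langle W\mathbf{1}_{W>0}\rangle_{4\pi}\leq Q/\gamma.
\end{eqnarray*}
Now let $B$ in \eref{compare} be the set of all patterns, so that $\overline{S_B}=c_HS_{\rm BH}$. The right-hand side of \eref{compare} equals
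\begin{eqnarray*}
-\ln(1-P)+\frac{4\pi}{1-P}\left[\left(U_0-\langle U\rangle_{4\pi}\right)P+\langle W\mathbf{1}_{W>0}\rangle_{4\pi}\right].
\end{eqnarray*}
By \eref{moments}, $U_0-\langle U\rangle_{4\pi}\asymp S_{\rm BH}$, so the first term in the brackets dominates. We conclude that
\begin{eqnarray}\label{deficit}
c_HS_{\rm BH}-S_E\asymp S_{\rm BH}^{1/2}\,e^{-IS_{\rm BH}}.
\end{eqnarray}
Thus $c_H$ is optimal, and this area law has neither logarithmic nor power corrections. For $q=1$ we have $\psi(4\pi)\approx1/(144\pi^2)$, and \eref{cstar num} gives $1.84<I<1.86$.

\textit{The dimension $N$.} Let $q=1$ and $m=0$. Equation \eref{SN} makes sense for real $N\geq1$. It increases continuously and strictly from $0$ to $S(\infty,M,0)$. Since $\sigma<h$, equation \eref{upper} gives $S_E<S(\infty,M,0)$. Hence there is exactly one $N_{\rm eff}(M)$ with
\begin{eqnarray*}
S(N_{\rm eff},M,0)=S_E.
\end{eqnarray*}

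For fixed $N$ and $M\to0$, equation \eref{sigma} gives $S(N,M,0)/(\lambda M)\to\ln N$, while \eref{small} gives $S_E/(\lambda M)\to\kappa$. Monotonicity in $N$ then implies $N_{\rm eff}\to e^\kappa$.

For large $M$, equation \eref{SN} gives, uniformly in $N\geq1$,
\begin{eqnarray*}
\frac{S_{\rm BH}}{24\pi^4N}\left[G(0)-G(X)\right]\leq S(\infty,M,0)-S(N,M,0)\leq\frac{c_HS_{\rm BH}}{N}.
\end{eqnarray*}
The difference $c_HS_{\rm BH}-S(\infty,M,0)=\int_M^\infty h(\beta\omega)\,{\rm d}\nu$ is at most a power of $M$ times $e^{-2S_{\rm BH}}$. Since $I<2$, it is negligible compared with \eref{deficit}. So $S_{\rm BH}/N_{\rm eff}$ has the order of \eref{deficit}, and altogether
\begin{eqnarray}\label{Neff}
\fl N_{\rm eff}\to e^\kappa\approx3.517\quad(M\to0),\qquad N_{\rm eff}\asymp S_{\rm BH}^{1/2}\,e^{IS_{\rm BH}}\quad(M\to\infty).
\end{eqnarray}

\textit{Back-reaction.} It remains to treat the weights \eref{PW} for large $M$, with $q=1$ and $m=0$. We differentiate the integral in \eref{psi} and use $g\leq(1+u)^2$. For $y\geq3$ this gives
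\begin{eqnarray*}
0<-\psi'(y)\leq\frac{1}{6\pi^3}\left[\frac{\zeta(2)}{y^2}+\frac{4\zeta(3)}{y^3}+\frac{6\zeta(4)}{y^4}\right]<0.0024,\\
0<\psi''(y)\leq\frac{1}{6\pi^3}\left[\frac{2\zeta(2)}{y^3}+\frac{12\zeta(3)}{y^4}+\frac{24\zeta(4)}{y^5}\right]<0.0022.
\end{eqnarray*}
Hence $y\mapsto4\pi[1+2\pi\psi'(y)]$ is a contraction of $[3,4\pi]$, and its fixed point satisfies $y_0>12.3$.

Put $\epsilon=E/M$, $\epsilon_0=-2\pi\psi'(y_0)$ and $z=S_{\rm BH}^{1/2}(\epsilon-\epsilon_0)$. Then $y_0=4\pi(1-\epsilon_0)$, and the exponent in \eref{PW} is
\begin{eqnarray*}
S_{\rm BH}(\epsilon^2-2\epsilon)=-y_0U+z^2-S_{\rm BH}\epsilon_0^2.
\end{eqnarray*}
So the state is the thermal one at $y_0$, reweighted by $\chi=e^{z^2}\mathbf{1}_{\epsilon\leq1}$.

For $|\tau|\leq1.4$ we have $y_0-2\pi\tau>3$. Equation \eref{ratio} and Taylor's formula give
\begin{eqnarray*}
\left\langle e^{\tau S_{\rm BH}(\epsilon-\epsilon_0)}\right\rangle_{y_0}\leq Ce^{0.044\,\tau^2S_{\rm BH}}.
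\end{eqnarray*}
By Markov's inequality with $\tau=\pm1.4t$, the probability of $|\epsilon-\epsilon_0|\geq t$ is at most $2Ce^{-1.3t^2S_{\rm BH}}$ for $0\leq t\leq1$. This range covers the support of $\chi$. Integrating the tail bound, we get $\langle\chi(1+z^2)\rangle_{y_0}=\mathcal{O}(1)$. The same bound gives $\langle\chi\rangle_{y_0}\geq1/2$ for large $M$.

The entropy at fixed $\theta$ is
\begin{eqnarray*}
\ln Z(y_0)+\ln\langle\chi\rangle_{y_0}+\frac{\langle\chi(y_0U-z^2)\rangle_{y_0}}{\langle\chi\rangle_{y_0}},\qquad U=\frac{S_{\rm BH}\epsilon_0+S_{\rm BH}^{1/2}z}{2\pi}.
\end{eqnarray*}
After averaging we obtain
\begin{eqnarray}\label{br}
S_{\rm br}=\left[\psi(y_0)-y_0\psi'(y_0)\right]S_{\rm BH}+\mathcal{O}\left(S_{\rm BH}^{1/2}\right).
\end{eqnarray}
Near $y=4\pi$ the term $l=0$ gives $\psi$ and $\psi'$ with a relative error below $10^{-6}$. Hence $\epsilon_0\approx1/(288\pi^2)$, and the coefficient in \eref{br} is approximately $c_H/(1-\epsilon_0)\approx1.4077\cdot10^{-3}$.

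\section{Discussion}\label{discussion}
Energy conservation removes the free parameter from the model of \cite{tt13}. For $M\leq1$ the approximate series obtained there is replaced by the exact formula \eref{exact}, which also covers $m=0$.

Equation \eref{Neff} answers the question about the magnitude of $N$. The assumption $N\gg1$ fails for the lightest BH, where the effective dimension lies between three and four. For a large BH it holds with exponential accuracy, which justifies the limit $N\to\infty$ taken in \cite{bt09}.

The area law is present in the model. For a massless field it holds within $3.1\%$ already at $M=1/2$. For lighter BH it crosses over to $S_E\propto M^4$, because the cutoff $M$ falls below the Hawking temperature. The change of the bound from $1.462\cdot10^{-3}$ to $1.40724\cdot10^{-3}$ comes from counting integer angular momenta and integrating exactly. Back-reaction leaves the leading small-mass term unchanged and raises the large-mass coefficient by about $0.035\%$.

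In \cite{tt13} the smallness of the entropy was shown for one family of states, and it was suggested that other quantum numbers might increase it substantially. Equations \eref{cstar} and \eref{Smax large} settle this within the model. One scalar field carries less than $16\%$ of $S_{\rm BH}$ in any state of energy at most $M$. No such state of a field with $158$ or fewer components reaches $S_{\rm BH}$, while $178$ massless bosonic components suffice for a large BH.

These results concern the model, whose density of modes \eref{nu} we have adopted from \cite{bt09,tt13} and not derived. It contains no greybody factors and does not describe the ultraviolet divergent entropy of \cite{bkls86,sre93}. Its use at $M\leq1$ remains an extrapolation of the quasiclassical picture.

The grid \eref{grid} is our addition to the model. The bounds \eref{upper}, \eref{cstar} and \eref{spin} do not depend on it, since they use only \eref{mean}. For $M^4\leq1/2$ the first inequality in \eref{upper} is saturated by \eref{integral}. In this range \eref{exact} is therefore the largest value of $S_E$ among all spectra with the mean density \eref{nu}.

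\end{document}
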